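\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Mp}{\mathcal M^+_{\lambda,\Lambda}}
\newcommand{\Mm}{\mathcal M^-_{\lambda,\Lambda}}
\newcommand{\psc}{p^{**}_+}
\newcommand{\e}{\varepsilon}
\newcommand{\vv}{\mathbf v}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title[Infinitely many solutions for fully nonlinear equations]{Infinitely many sign-changing solutions for a class of fully nonlinear equations in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Lane--Emden Dirichlet problem for Pucci's maximal operator in a smooth bounded domain of $\R^N$ with nonzero Euler characteristic, for instance a convex one. No symmetry is assumed. Let $\psc$ be the critical exponent for radial nodal solutions in the ball. For all ellipticity ratios in $(1,N-1)$ outside a discrete set, we construct solutions with any even number of nodal regions when $p$ is slightly below $\psc$, and we locate their concentration point by a nonlinear Green function. When the ratio is close to one, the range of $p$ does not depend on the number of nodal regions. The problem then has infinitely many solutions for each fixed $p$ in an interval, although it is not variational. These solutions accumulate at a singular solution with infinitely many nodal regions.
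\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq3$, be a bounded domain of class $C^3$ and let $0<\lambda<\Lambda$. We look for sign-changing solutions of
\begin{equation}\label{P}
\begin{cases}
-\Mp(D^2u)=|u|^{p-1}u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $p>1$ and Pucci's operators are given, in terms of the eigenvalues $e_i$ of a symmetric matrix $X$, by
$$\Mp(X)=\Lambda\sum_{e_i>0}e_i+\lambda\sum_{e_i<0}e_i,\qquad \Mm(X)=-\Mp(-X).$$
Changing $u$ into $-u$, every result on \eqref{P} becomes a result for $\Mm$.

For the Laplacian and subcritical $p$, problem \eqref{P} has infinitely many solutions in every domain \cite{AR}. That proof uses an energy functional and its evenness. When $\lambda<\Lambda$ there is no such functional, and the equation is not odd in $u$. Solutions of one sign have been obtained by a priori bounds and degree theory \cite{QS,AS}. For sign-changing solutions the results we know of concern radial functions and rely on ordinary differential equations \cite{GLP,GILP}. To our knowledge, the existence of even one sign-changing solution of \eqref{P} in a general convex domain has been open.

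The aim of this paper is to construct such solutions without symmetry, and to show that there can be infinitely many of them.

We first recall the radial theory. Set
$$\kappa:=\frac\Lambda\lambda,\qquad \tilde N_-:=\kappa(N-1)+1,\qquad \tilde N_+:=\frac{N-1}\kappa+1.$$
As in \cite{GILP} we assume $\tilde N_+>2$, that is $1<\kappa<N-1$. Multiplying $u$ by a constant, we also take $\lambda=1$. Felmer and Quaas \cite{FQ} found the thresholds $p^*_\pm$ for the existence of positive radial solutions in a ball for $\mathcal M^\pm_{\lambda,\Lambda}$; see also \cite{BGLP,GIL,MNP}. Galise, Iacopetti, Leoni and Pacella \cite{GILP} discovered a third exponent $\psc$, the supremum of those $p$ for which \eqref{P} has a radial nodal solution in a ball with $u(0)>0$. These numbers satisfy
\begin{equation}\label{bounds}
\frac{\tilde N_-+2}{\tilde N_--2}<p^*_-<\psc<p^*_+<\frac{\tilde N_++2}{\tilde N_+-2}.
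\end{equation}
They also proved that radial nodal solutions concentrate as $p\nearrow\psc$. The limit profile is the entire radial solution $V$, with $p=\psc$ and $V(0)=1$, which changes sign once and decays like $-|x|^{2-\tilde N_-}$.

Our main result is the following. We denote by $\chi$ the Euler characteristic, so that $\chi(\Omega)=1$ for convex, star-shaped or contractible domains.

\begin{theorem}\label{T1}
For every $N\geq3$ there exists $\kappa_N>1$ with the following property. If $1<\kappa<\kappa_N$ and $\chi(\Omega)\neq0$, then there exists $\e_0>0$ such that, for every $p\in(\psc-\e_0,\psc)$ and every integer $m\geq1$, problem \eqref{P} has a solution $u_m\in C^2(\overline\Omega)$ with exactly $2m$ nodal regions. Moreover, for fixed $p$:
\begin{itemize}
\item[i)] $\|u_m\|_\infty\to\infty$ as $m\to\infty$, and there are points $\xi_m$ in a compact subset of $\Omega$ such that $|u_m(x)|\leq C|x-\xi_m|^{-\frac2{p-1}}$, with $C$ independent of $m$;
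\item[ii)] up to a subsequence, $\xi_m\to\xi_\infty$ and $u_m\to u_\infty$ in $C^2_{loc}(\overline\Omega\setminus\{\xi_\infty\})$, where $u_\infty$ is unbounded, solves \eqref{P} away from $\xi_\infty$, and has infinitely many nodal regions.
\end{itemize}
\end{theorem}

Statement i) has no analogue for the Laplacian with $p<\frac{N+2}{N-2}$. There a blow-up at the maximum points would give a nontrivial entire solution in $L^{p+1}(\R^N)$, which the Pohozaev identity forbids.

Next we consider arbitrary ellipticity ratios and locate the concentration point. For $\xi\in\Omega$ let $G_\xi$ be the solution of
$$\Mm(D^2G_\xi)=0\ \text{ in }\Omega\setminus\{\xi\},\qquad G_\xi=0\ \text{ on }\partial\Omega,\qquad G_\xi-|x-\xi|^{2-\tilde N_-}\ \text{ bounded}.$$
We show in Section 5 that
\begin{equation}\label{robin}
G_\xi(x)=|x-\xi|^{2-\tilde N_-}-H(\xi)+\vv(\xi)\cdot(x-\xi)+o(|x-\xi|),
\end{equation}
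with $H$ and $\vv$ continuous. The field $\vv$ takes the place of the gradient of the Robin function. We call $\OO\Subset\Omega$ a \emph{stable set} if it is open, $\vv\neq0$ on $\partial\OO$ and $\deg(\vv,\OO,0)\neq0$. Stable sets exist whenever $\chi(\Omega)\neq0$.

\begin{theorem}\label{T2}
There is a set $\mathcal R_N\subset(1,N-1)$, with no accumulation point in $[1,N-1)$, such that the following holds. Let $\kappa\notin\mathcal R_N$, let $\OO$ be a stable set and let $m\geq1$. Then there exists $\e_m>0$ such that for every $p\in(\psc-\e_m,\psc)$ problem \eqref{P} has a solution $u_p\in C^2(\overline\Omega)$ with exactly $2m$ nodal regions.

Moreover there are $\xi_p\in\OO$, $\eta_p>0$ and $0<\mu_1<\dots<\mu_m$, depending on $p$, such that, as $p\nearrow\psc$ and up to a subsequence:
\begin{itemize}
\item[i)] $\xi_p\to\xi_0\in\OO$ and $\vv(\xi_0)=0$;
\item[ii)] $\eta_p\to0$ and $u_p/\eta_p\to-G_{\xi_0}$ in $C^2_{loc}(\overline\Omega\setminus\{\xi_0\})$;
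\item[iii)] $\mu_m\to0$, $\mu_i/\mu_{i+1}\to0$, and $\mu_i^{\frac2{p-1}}u_p(\xi_p+\mu_iy)\to V(|y|)$ in $C^2_{loc}(\R^N\setminus\{0\})$ for every $i$.
\end{itemize}
\end{theorem}

An explicit inequality allows us to pass from finitely many to infinitely many solutions.

\begin{theorem}\label{T3}
Let $\kappa\notin\mathcal R_N$ and let $\Omega$ contain a stable set. If
\begin{equation}\label{stab}
\psc>\frac{N+2}{N}\cdot\frac{\tilde N_-}{\tilde N_--2},
\end{equation}
then $\e_m$ can be chosen independent of $m$, and all the conclusions of Theorem \ref{T1} hold.
\end{theorem}

For $\kappa=1$ both sides of \eqref{stab} reduce to $\frac{N+2}{N-2}$. We prove that \eqref{stab} holds for $\kappa$ slightly larger than $1$. We do not claim it for every $\kappa$. We also do not treat exponents far from $\psc$, or an odd number of nodal regions.

For the Laplacian, the role of the Robin function was established by Han \cite{H} and Rey \cite{R}. Towers of bubbles of alternating sign were constructed by Pistoia and Weth \cite{PW} and, in general domains, by Musso and Pistoia \cite{MP}. These constructions are variational, and the number of bubbles is fixed before $p$ is chosen. Theorem \ref{T2} is a fully nonlinear counterpart of them. Theorem \ref{T1} is closer in spirit to the accumulation of radial solutions at a singular one found by Joseph and Lundgren \cite{JL}.

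The proof has three ingredients. First, in the Emden--Fowler plane $V$ is a homoclinic loop, and \eqref{stab} makes it attracting. For $p$ slightly below $\psc$ the radial solution therefore stays near the loop forever. The reading of towers as repeated turns near a loop goes back to \cite{DDM}. Second, we estimate nonradial perturbations with the single weight $|x-\xi|^\sigma$, $1<\sigma<2$, which works at all scales and gives constants independent of $m$. Weights chosen between indicial roots are a classical tool in gluing constructions \cite{MaP}. Third, we put the Lagrange multipliers in the boundary condition, in the form of an affine function, and use degree theory. In this way we never need to differentiate Pucci's operator as a map between function spaces.

The paper is organized as follows. Sections 2 and 3 study the profile $V$. Section 4 describes radial solutions uniformly in the number of nodal regions. Section 5 deals with the Green function and Section 6 with the linear estimates. The three theorems are proved in Section 7.

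\section{Preliminary results on the entire radial solution}

Throughout the paper we write
$$F=\mathcal M^+_{1,\kappa},\quad n=\tilde N_-,\quad n_+=\tilde N_+,\quad p_0=\psc,\quad f(s)=|s|^{p-1}s,\quad\alpha=\frac2{p-1}.$$
The letters $c,C$ denote positive constants, and $A\simeq B$ means $cB\leq A\leq CB$. We use the following standard facts \cite{CC,GT,SS}: the Alexandrov--Bakelman--Pucci (ABP) and Krylov--Safonov estimates; the comparison principle and Hopf's lemma; the interior $C^{2,\gamma}$ estimate for $F(D^2w)\in C^{0,1}$; and the solvability of the Dirichlet problem for $F$, with local and global $C^{2,\gamma}$ estimates up to the boundary, for Lipschitz right-hand sides and $C^{2,1}$ boundary data.

Let $\theta(s)=\kappa s$ for $s>0$ and $\theta(s)=s$ for $s\leq0$. Radial solutions satisfy
\begin{equation}\label{ode}
\theta(U'')+(N-1)\theta(U'/r)+f(U)=0 .
\end{equation}
The functions $\mu^{-\alpha}U(r/\mu)$ are called \emph{rescalings} of $U$. A dot denotes $r\frac d{dr}$. If $W=r^\alpha U$, then $(W,\dot W)$ solves an autonomous, locally Lipschitz planar system in the variable $\log r$. Rescalings have the same orbit.

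We need the following results from \cite{FQ}, \cite{GIL} and \cite[Section 2 and Propositions 7.2, 7.3]{GILP}.

\begin{proposition}\label{known}
\begin{itemize}
\item[(a)] If $p<p^*_+$, and only then, \eqref{ode} has a regular positive solution on $[0,1)$ vanishing at $1$. It is unique, decreasing, and first concave, then convex. We call $-S_+(p)$ its slope at $1$.
\item[(b)] If $p>p^*_-$, and only then, \eqref{ode} has a negative solution on $(1,\infty)$ with $U(1)=0$ and $r^\alpha U\to0$. It is unique, has one critical point, and is first convex, then concave. We call $-S_-(p)$ its slope at $1$.
\item[(c)] The function $d:=S_+-S_-$ is continuous on $(p^*_-,p^*_+)$, and $d(p_0)=0$.
\end{itemize}
\end{proposition}

In this section $p$ is any zero of $d$. By \eqref{bounds},
\begin{equation}\label{al}
0<n_+-2<2\alpha<n-2.
\end{equation}
Gluing the solutions in (a) and (b) and rescaling, we get an entire solution $V$ with $V(0)=1$. Its orbit tends to the origin along the stable manifold. Hence $V\sim-Ar^{2-n}$ and $V'\sim(n-2)Ar^{1-n}$ at infinity, for some $A>0$.

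Let $r_1<r_2<r_3<r_4$ be the first inflection point, the zero, the minimum point and the second inflection point of $V$. Put $a=\theta'(V'')$, $b=\theta'(V')$ and $g=\frac ba(N-1)-1$, so that
$$\begin{array}{c|cccc}
&(0,r_1)&(r_1,r_3)&(r_3,r_4)&(r_4,\infty)\\\hline
(a,b)&(1,1)&(\kappa,1)&(\kappa,\kappa)&(1,\kappa)\\
g&N-2&n_+-2&N-2&n-2
\end{array}$$
On spherical harmonics of degree $k$, the linearization at $V$ is
$$L_k\phi=a\phi''+b\,\frac{N-1}r\phi'-b\,\frac{k(k+N-2)}{r^2}\phi+f'(V)\phi .$$
Solutions of $L_k\phi=0$ are understood to be in $C^{1,1}_{loc}(0,\infty)$. Near $0$ they are combinations of two solutions asymptotic to $r^k$ and $r^{2-N-k}$. At infinity $r^2f'(V)=O(r^{-2})$, and the corresponding powers are $r^{\gamma_k^\pm}$, where $\gamma_k^\pm$ are the roots of
\begin{equation}\label{roots}
\gamma(\gamma+n-2)=\kappa k(k+N-2).
\end{equation}
We have $\gamma_0^+=0$, $\gamma_1^+=1$, $\gamma_k^+\geq k$ and $\gamma_k^-=2-n-\gamma_k^+$.

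Let $\rho>0$ be continuous with $\dot\rho=(g+1)\rho$, and set
$$\zeta=rV'+\alpha V,\qquad X=-\frac{rV'}V,\qquad z=\frac{r^2|V|^{p-1}}a,\qquad Q=\frac{\rho V^2}r.$$
Then $L_0\zeta=0$ and $L_0V=(p-1)f(V)$. Away from the points $r_i$,
\begin{equation}\label{sys}
\dot X=X^2-gX+z,\qquad\dot z=(p-1)(\alpha-X)z,\qquad\dot Q=(g-2X)Q.
\end{equation}
The Wronskian $I:=\rho(V'\zeta-V\zeta')=Q\dot X$ satisfies
\begin{equation}\label{I}
I'=(p-1)\frac\rho a\,\zeta f(V),\qquad I(0)=I(\infty)=0,\qquad I(r_2)>0.
\end{equation}

\begin{lemma}\label{shape}
\begin{itemize}
\item[i)] On each of $(0,r_2)$ and $(r_2,\infty)$, the function $W=r^\alpha V$ has exactly one critical point and $\dot X>0$.
\item[ii)] The points $r_1$ and $r_4$ are simple zeros of $\theta(V'')$.
\item[iii)] $X(r_1)<\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Critical points of $W$ are nondegenerate, because the orbit is not an equilibrium. Suppose the first maximum point $r'$ is followed by a minimum point $r''<r_2$. In the plane $(W,\dot W)$, the arc $0<r\leq r'$ is a graph over $(0,W(r')]$ in the upper half-plane. The arc $r'\leq r\leq r''$ is a graph over $[W(r''),W(r')]$ in the lower half-plane. After $r''$ the orbit can cross neither arc. So $W\geq W(r'')>0$ forever, which is false. Reversing time gives the same conclusion on $(r_2,\infty)$.

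Since $\dot W=r^\alpha\zeta$, on each interval $\zeta f(V)$ is first positive and then negative. By \eqref{I}, $I>0$.

ii) On $(0,r_2)$ and on $(r_3,\infty)$ put $Y=-rf(V)/V'>0$ and $y=rV''/V'$. Then
$$ay=Y-b(N-1),\qquad\dot Y=Y(1-pX-y),$$
and $y>0$ near the left endpoint. As long as $pX\leq1$ we have $\dot Y\geq-\frac Ya(Y-b(N-1))$, so $y$ cannot reach zero. As $X$ increases, $pX>1$ at each zero of $y$, and there $\dot Y<0$.

iii) On $(0,r_1]$ the function $|V'|/r=\int_0^1\tau^{N-1}V(\tau r)^pd\tau$ is decreasing. Hence
$$V(\tau r_1)\geq V(r_1)\Big(1+\tfrac12X(r_1)(1-\tau^2)\Big).$$
Suppose $X(r_1)\geq\alpha$. We use $(N-1)|V'(r_1)|=r_1V(r_1)^p$ and $(1+\frac s{p-1})^p\geq e^s\geq1+s+\frac{s^2}2$ for $s\in[0,1]$. This gives
$$1\geq(N-1)\int_0^1\tau^{N-1}e^{1-\tau^2}d\tau\geq\frac{N-1}N\Big(1+\frac2{N+2}+\frac4{(N+2)(N+4)}\Big).$$
The right-hand side equals $1+\frac{N^2+4N-20}{N(N+2)(N+4)}>1$, a contradiction.
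\end{proof}

\begin{lemma}\label{analytic}
Near a zero of $d$, the slopes $S_\pm$ are real analytic in $(\kappa,p)$. Along an analytic curve of zeros, $\sup_rr^2f'(V)$ is locally bounded. For each $k$, the Wronskian at $r_2$ of the two solutions of $L_k\phi=0$ asymptotic to $r^k$ at $0$ and to $r^{\gamma_k^-}$ at infinity is analytic along the curve.
\end{lemma}
\begin{proof}
Near $0$ and near infinity we construct the solutions with prescribed leading term, both of \eqref{ode} and of $L_k\phi=0$, from the usual Volterra equations. The iterations converge uniformly for $(\kappa,p)$ in a complex neighborhood, so these solutions are analytic in the parameters.

We continue them towards $r_2$. Between the points $r_i$ the equations are analytic. At $r_1,r_3,r_4$ the coefficients switch at a simple zero of $\theta(V'')$ or $V'$, so the switching radii are analytic by the implicit function theorem. On each side of $r_2$ we take $|V|$ as the independent variable. The equations are then continuous in this variable and holomorphic in the unknowns and the parameters.

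By the uniqueness in Proposition \ref{known}, the two solutions of \eqref{ode} so obtained are rescalings of those in (a) and (b). The assertions follow.
\end{proof}

The right-hand side of \eqref{ode}, solved for $U''$, is continuous across the switching points. So near the orbit of $V$ the solutions are $C^1$ in the data and in $p$, and their derivatives solve the differentiated equation. We now show that the loop splits transversally.

\begin{proposition}\label{melnikov}
At every zero of $d$ we have $d'(p)<0$.
\end{proposition}
\begin{proof}
Rescale $V$ so that $r_2=1$. Let $\psi$ be the derivative in $p$ of the solution (a) on $(0,1)$, and of the solution (b) on $(1,\infty)$. Then $L_0\psi=-f(V)\log|V|$ and $\psi(1)=0$. At infinity $\psi=O(r^{2-n})$ and $\psi'=O(r^{1-n})$. Integrating $\frac\rho a\zeta L_0\psi$ over the two intervals and using \eqref{I}, we get
$$(p-1)\rho(1)S_+(p)\,d'(p)=-\int_0^\infty I'\log|V|\,dr.$$

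By Lemma \ref{shape}, $X$ increases from $0$ to $+\infty$ on $(0,r_2)$, from $-\infty$ to $0$ on $(r_2,r_3)$, and from $0$ to $n-2$ on $(r_3,\infty)$. Let $Q_1(s),Q_2(s),Q_3(s)$ be the values of $Q$ where $|X|=s$ in these three intervals, with $Q_3(s)=0$ for $s\geq n-2$. We integrate by parts on $\{|X|<T\}$. The two boundary terms near $r_2$ cancel as $T\to\infty$, because there $|V|=r|V'|/T$ and $I$, $rV'$ are Lipschitz. Thus
$$\int_0^\infty I'\log|V|\,dr=\lim_{T\to\infty}\int_0^Ts\,\big(Q_1(s)+Q_3(s)-Q_2(s)\big)\,ds .$$
It suffices to prove that $Q_2<Q_1$ for $s\geq\alpha$ and that $Q_2\leq Q_3$ for $s\leq\alpha$. We use the identity
\begin{equation}\label{pair}
d(QX^2)+z\,dQ=g\,d(QX),
\end{equation}
which follows from \eqref{sys}. The functions $QX^2$ and $QX$ are continuous at $r_2$, and $Q$ is increasing on $(r_2,r_3)$.

\smallskip\noindent\textbf{Case 1}: $s\geq\alpha$. Suppose $Q_2(s)\geq Q_1(s)=:Q_0$. Let $r'<r_2$ be the point where $X=s$, and let $r''\in(r_2,r_3)$ be the point where $Q=Q_0$. Then $X(r'')=-s''$ with $s''\geq s$. By Lemma \ref{shape}-iii), $r'>r_1$, so $g=n_+-2$ on $[r',r'']$.

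By \eqref{al}, $Q$ decreases on $[r',r_2]$. Moreover $z=Cr^{2-g/\alpha}Q^{1/\alpha}$ on $[r',r'']$, with $2-g/\alpha>0$. So, for equal values of $Q$, $z$ is larger to the right of $r_2$ than to the left. Hence $\int_{r'}^{r''}z\,dQ>0$. Integrating \eqref{pair} gives the contradiction
$$0<Q_0(s''^2-s^2)+\int_{r'}^{r''}z\,dQ=-gQ_0(s''+s)<0.$$

\smallskip\noindent\textbf{Case 2}: $0<s\leq\alpha$. Suppose $Q_3(s)<Q_2(s)=:Q_0$. Let $r'\in(r_2,r_3)$ be the point where $X=-s$, and let $r''>r_3$ be the first point where $Q$ returns to $Q_0$. Then $s'':=X(r'')\in(0,s)$. On $[r',r'']$ we have $Q\geq Q_0$ and $\dot z\geq0$.

Since $\dot X$ is continuous, the jumps of $z$ and $g$ at $r_3$ and $r_4$ satisfy $\Delta z=X\Delta g$. We integrate \eqref{pair} and then integrate by parts, obtaining
$$Q_0(s''^2-s^2)=\int_{r'}^{r''}(Q-Q_0)\dot z\,\frac{dr}r+Q_0\Big(g(r')s+g(r''-)s''-\sum_{r'<r_i<r''}X(r_i)\Delta g(r_i)\Big).$$
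We have $X(r_3)=0$. If $r_4<r''$, then $X(r_4)<s''$ and $\Delta g(r_4)<n-2=g(r'')$. So the right-hand side is positive, while the left-hand side is negative.
\end{proof}

A continuous function with negative derivative at all its zeros has at most one zero in an interval. With the implicit function theorem we obtain:

\begin{corollary}\label{cor}
The exponent $p_0$ is the only zero of $d$. It is analytic in $\kappa\in(1,N-1)$, and $d(p_0-\e)\simeq\e$ for small $\e>0$.
\end{corollary}

\section{Nondegeneracy of the profile and ratios close to one}

In this section $p=p_0$. We define $\mathcal R_N$ as the set of those $\kappa$ for which $L_k\phi=0$ has a nontrivial bounded solution on $(0,\infty)$ for some $k\geq2$.

By \eqref{roots}, such a solution is $o(r^{-\frac{N-2}2})$ at both ends. By the maximum principle, it cannot exist if
\begin{equation}\label{hardy}
r^{\frac{N+2}2}L_k\,r^{-\frac{N-2}2}=a\frac{N(N-2)}4-b\frac{(N-1)(N-2)}2-bk(k+N-2)+p|W|^{p-1}<0
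\end{equation}
almost everywhere.

\begin{proposition}\label{nearone}
There exists $\kappa_N>1$ such that, if $1<\kappa<\kappa_N$, then $\kappa\notin\mathcal R_N$ and \eqref{stab} holds.
\end{proposition}
\begin{proof}
Let $\kappa\to1$. By \eqref{bounds}, $p\to\frac{N+2}{N-2}$. Put
$$\bar U=\Big(1+\frac{r^2}{N(N-2)}\Big)^{-\frac{N-2}2},\qquad\bar W=r^{\frac{N-2}2}\bar U.$$
The function $\bar U$ has one inflection point $\bar r$, which is simple and precedes the maximum point of $\bar W$. By continuous dependence, $V\to\bar U$ in $C^2_{loc}$, $r_1\to\bar r$ and $r_2\to\infty$.

On $(r_4,\infty)$, $V$ is a rescaling of the solution of $U''+\frac{n-1}rU'+f(U)=0$ with $r^{n-2}U\to-1$. That solution converges to a rescaling of $-\bar U$, with a uniform bound $Cr^{2-n}$ at infinity. Since $r_4$ is the last zero of $V''$, it follows that
\begin{equation}\label{second}
W(r_4r/\bar r)\to-\bar W(r),\qquad|W(r_4r/\bar r)|\leq Cr^{-c}\qquad\text{for }r\geq\bar r,
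\end{equation}
with locally uniform convergence.

By Lemma \ref{shape}-i), both extrema of $|W|$ tend to $\max\bar W$. Hence $p\max|W|^{p-1}\to\frac{N(N+2)}4$. For $k=2$, the supremum of the expression in \eqref{hardy} tends to $-\frac{N+2}2$, and the expression decreases with $k$. So $\kappa\notin\mathcal R_N$ for $\kappa$ close to $1$.

Now put $\gamma=2\alpha+2-N$. A direct computation shows that \eqref{stab} is equivalent to
$$\frac\gamma{\kappa-1}<\frac{(N+2)(N-1)}{n+N}.$$
So it is enough to show that $\gamma/(\kappa-1)\to0$ along every sequence $\kappa\to1$ on which $\gamma\geq0$.

Let $E=|W|^{p+1}/(p+1)$ and $\omega=\frac\rho ar^{-1-2\alpha}$, normalized by $\omega(r_1+)=1$. By \eqref{I}, $\int\omega\,dE=0$, and hence $\int E\,d\omega=0$. We have $\dot\omega=(g-2\alpha)\omega$. The only jumps of $\omega$ are $-(\kappa-1)$ at $r_1$ and $(\kappa-1)\omega(r_4-)$ at $r_4$. Therefore
$$\frac\gamma{\kappa-1}\int_0^\infty\omega E\frac{dr}r=\Big[(N-1)\int_{r_4}^\infty\omega E\frac{dr}r+\omega(r_4-)E(r_4)\Big]-\Big[\frac{N-1}\kappa\int_{r_1}^{r_3}\omega E\frac{dr}r+E(r_1)\Big].$$
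Let $\bar E$ be the function $E$ corresponding to $\bar W$, and set $B=(N-1)\int_{\bar r}^\infty\bar E\frac{dr}r+\bar E(\bar r)$.

Since $\gamma\geq0$, $\omega$ is nonincreasing on $(0,r_4)$. Thus $\omega(r_4-)\leq1$, and $\omega\leq\kappa(r/r_4)^{o(1)}$ for $r>r_4$. By \eqref{second}, the first bracket is at most $B+o(1)$. Also $\omega\to1$ locally uniformly on $(0,\infty)$. By Fatou's lemma the second bracket is at least $B-o(1)$, and the integral on the left is bounded away from zero. The claim follows.
\end{proof}

\begin{proposition}\label{discrete}
The set $\mathcal R_N$ has no accumulation point in $[1,N-1)$.
\end{proposition}
\begin{proof}
For each $k\geq2$, a nontrivial bounded solution exists exactly when the Wronskian in Lemma \ref{analytic} vanishes. By Corollary \ref{cor} this Wronskian is analytic in $\kappa\in(1,N-1)$. By Proposition \ref{nearone} it does not vanish on $(1,\kappa_N)$, so its zeros are isolated. On a compact subset of $(1,N-1)$, \eqref{hardy} holds for all but finitely many $k$.
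\end{proof}

\section{Asymptotic analysis of radial solutions with many nodal regions}

From now on $\kappa\notin\mathcal R_N$ is fixed, $V$ is the profile for $p_0$, and $p=p_0-\e$ with $\e>0$ small. For a solution $U$ of \eqref{ode} we put
$$h:=\frac{|U'|}r+|U|^p.$$
By \eqref{ode}, $|D^2U|\simeq h$. The next lemma follows $U$ from one local maximum to the next.

\begin{lemma}\label{layer}
There exists $K>1$ such that the following holds for all small $\e>0$ and $s\geq0$. The solution with $U(s)=1$, $U'(s)=0$ has exactly two zeros before its next local maximum point $\bar s$. Let $Z$ be the second zero and let $\beta=U(\bar s)$. Then, with constants independent of $\e$ and $s$:
\begin{itemize}
\item[i)] $c\e\leq\beta\leq C(\e+s^N)$;
\item[ii)] $Z^{2-n}\simeq\beta$, $\ Z^{n-1}U'(Z)\simeq1$, $\ \bar s^{-n}\simeq\beta^p$;
\item[iii)] $|U|\leq C\big((1+r)^{2-n}+\beta\big)$, $\ |U'|\leq C(1+r)^{1-n}$ and $h\geq c(1+r)^{-n}$ on $[s,\bar s]$;
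\item[iv)] $U''\leq-ch$ on $[s,1/K]\cup[K,\bar s]$;
\item[v)] $U\to V$ in $C^2_{loc}(0,\infty)$ as $(\e,s)\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{Step 1}: small radii. Fix a small $r_0>0$. As long as $U''\leq0$, we have $-U'=r^{1-N}\int_s^r\tau^{N-1}U^pd\tau\leq r/N$. Hence $U''\leq-U^p+\frac{N-1}N\leq-c$ on $[s,r_0]$. On this interval $U$ solves $\Delta U+U^p=0$, and v) follows by continuous dependence.

Let $\tilde U$ be the regular solution with exponent $p$, $\tilde U(0)$ close to $1$ and $\tilde U(r_0)=U(r_0)$. It exists because $\zeta(r_0)>0$. The difference $w=U-\tilde U$ solves $\Delta w+qw=0$ on $[s,r_0]$, with $0\leq q\leq C$, $w(r_0)=0$ and $0\leq w'(s)\leq Cs$. The solution $\psi$ of the same equation with $\psi(s)=1$, $\psi'(s)=0$ satisfies $\frac12\leq\psi\leq1$. Their Wronskian gives $r_0^{N-1}w'(r_0)\psi(r_0)=s^{N-1}w'(s)$. Therefore
\begin{equation}\label{sN}
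0\leq U'(r_0)-\tilde U'(r_0)\leq Cs^N.
\end{equation}

\smallskip\noindent\textbf{Step 2}: from $r_0$ to $K$. Let $K>\max\{r_4,1/r_0\}$ be large. Let $\hat V$ be the rescaling, close to $V$, of the solution in Proposition \ref{known}(b) with $\hat V(K)=U(K)$. Put $e=U'(K)-\hat V'(K)$, and let $S=-\dot W$ at the first zero of $U$.

In the plane $(W,\dot W)$, the vertical lines through the points of the orbit with $r=r_0$, with $U=0$ and with $r=K$ are transversal to the flow. The transition maps between them are $C^1$, with derivatives bounded and bounded away from zero. The signs of $\dot W$ on the three lines are $+,-,+$, and the flow preserves orientation. Hence
$$S-S_+(p)\simeq U'(r_0)-\tilde U'(r_0),\qquad e\simeq S-S_-(p)=d(p)+S-S_+(p).$$
By \eqref{sN} and Corollary \ref{cor}, $c\e\leq e\leq C(\e+s^N)$. Assertions iii) and iv) for $r\leq K$ follow from Step 1 and v).

\smallskip\noindent\textbf{Step 3}: from $K$ to $Z$. For $r\geq K$ we have $|\hat V|\simeq r^{2-n}$ and $\hat V'\simeq r^{1-n}$. The constants do not depend on $K$, provided $(\e,s)$ is small enough. We continue $U$ as a solution of
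\begin{equation}\label{outer}
(r^{n-1}U')'=-r^{n-1}f(U).
\end{equation}
We shall check that $U'>0>U''$ up to $\bar s$, so that \eqref{outer} coincides with \eqref{ode}.

As long as $\hat V\leq U\leq0$, the difference $w=U-\hat V$ satisfies
$$w(r)=w_0(r)-\int_K^r\frac\tau{n-2}\Big(1-\Big(\frac\tau r\Big)^{n-2}\Big)q(\tau)w(\tau)\,d\tau,\qquad w_0=\frac{eK}{n-2}\Big(1-\Big(\frac Kr\Big)^{n-2}\Big),$$
with $0\leq q\leq Cr^{-(n-2)(p-1)}$. Since $(n-2)(p-1)>4$, we may fix $K$ so large that $\frac12w_0\leq w\leq w_0$. Thus $U$ reaches a zero $Z$, and $Z^{2-n}\simeq e$.

On $[K,Z]$, \eqref{outer} shows that $r^{n-1}U'$ is increasing and bounded, so $U'\simeq r^{1-n}$. For $K$ large we also have $|f(U)|\leq Cr^{-(n-2)p}\leq U'/r$. Hence $U''\leq-(n-2)U'/r\leq-ch$.

\smallskip\noindent\textbf{Step 4}: from $Z$ to $\bar s$. As long as $U'>0$ we have $U''\leq-h$ and
\begin{equation}\label{flux}
r^{n-1}U'(r)+\int_Z^r\tau^{n-1}U^pd\tau=Z^{n-1}U'(Z)\simeq1.
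\end{equation}
This gives $U'\leq Cr^{1-n}$ and $U\leq Ce$. On $[Z,2Z]$ the integral is $O(e^{p-\frac n{n-2}})=o(1)$, so $U(2Z)\simeq e$. Hence $U\simeq e$ from $2Z$ on. By \eqref{flux}, $U'$ vanishes at a point $\bar s$ with $\bar s^ne^p\simeq1$. In particular $\beta\simeq e$. Finally, $U$ is increasing, so the integral in \eqref{flux} is at most $r^nU(r)^p$. This gives $r^nh\geq c$.
\end{proof}

Rescale $U$ so that its maximum value $\beta$ becomes $1$. The maximum point then becomes
\begin{equation}\label{nu}
\bar s\beta^{1/\alpha}\simeq\beta^{\nu(p)/N},\qquad\nu(p):=N\Big(\frac{p-1}2-\frac pn\Big)>0.
\end{equation}
So we can apply the lemma repeatedly to the regular solution, starting from $s=0$. We obtain numbers $\beta_1,\beta_2,\dots$ which, as long as they are small, satisfy
\begin{equation}\label{return}
\beta_1\simeq\e,\qquad c\e\leq\beta_{i+1}\leq C\big(\e+\beta_i^{\nu(p)}\big).
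\end{equation}
For small $\delta>0$ we say that $(p,m)$ is \emph{$\delta$-admissible} if $0<p_0-p<\delta$ and $\beta_1,\dots,\beta_m<\delta$.

\begin{lemma}\label{adm}
Given $\delta$ and $m$, the pair $(p,m)$ is $\delta$-admissible for all $p<p_0$ close enough to $p_0$. If \eqref{stab} holds, the required closeness does not depend on $m$.
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{return}. Inequality \eqref{stab} is equivalent to $\nu(p_0)>1$. In that case, for small $\e$, \eqref{return} gives $\beta_i\leq2C\e$ for all $i$ by induction.
\end{proof}

Fix a compact interval $J\subset(0,\infty)$. Given an admissible pair and $R\in J$, from now on $U$ denotes the regular solution of \eqref{ode} with $U(0)>0$ whose $2m$-th zero is $R$. We denote its first $m$ local maximum values by $\mu_1^{-\alpha}>\dots>\mu_m^{-\alpha}$, and we set $\eta=R^{n-1}U'(R)/(n-2)$. By Lemma \ref{layer},
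\begin{equation}\label{scales}
\mu_i/\mu_{i+1}=\beta_i^{1/\alpha},\qquad\mu_m^{n-2}\simeq\beta_m,\qquad\eta\simeq\mu_m^{n-2-\alpha}.
\end{equation}
An \emph{admissible sequence} is a sequence $(p_j,m_j,R_j)$ such that $(p_j,m_j)$ is $\delta_j$-admissible with $\delta_j\to0$, and $R_j\in J$ converges. The integers $m_j$ may be unbounded. We usually omit the index $j$.

\begin{proposition}\label{tower}
There exists $\sigma\in(1,2)$ such that, along every admissible sequence:
\begin{itemize}
\item[i)] $\eta\to0$ and $U/\eta-(R^{2-n}-r^{2-n})\to0$ in $C^2_{loc}(0,\infty)$;
\item[ii)] $r^\alpha|U|+r^{\alpha+2}h\leq C$ and $r|h'|\leq Ch$ on $(0,R]$;
\item[iii)] if $\mu_1\leq r\to0$, then $\eta r^{\sigma-2}=o(h(r))$;
\item[iv)] if $r\to0$, then up to a subsequence one of the following holds:
\begin{itemize}
\item[(B)] $r\simeq\mu_i$ for some $i=i_j\leq m$, and $\mu_i^\alpha U(\mu_i\,\cdot)\to V$ in $C^2_{loc}(0,\infty)$;
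\item[(N)] $r^\alpha U(ry)\to0$ and $U''(ry)\leq-ch(ry)$, locally uniformly for $y\in(0,\infty)$.
\end{itemize}
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{scales}, $\eta\to0$. The function $U/\eta$ solves \eqref{ode} with $\eta^{p-1}f$ in place of $f$. At $R$ it has the same Cauchy data as $R^{2-n}-r^{2-n}$. This gives i).

The first bound in ii) follows from Lemma \ref{layer}-iii) and \eqref{nu}. The second follows from the first, since $r|h'|\leq|U''|+(1+pr^2|U|^{p-1})|U'|/r$.

For $\mu_m\leq r\leq R$, Lemma \ref{layer}-iii) gives $h\geq c\eta r^{-n}$, which implies iii) in this range. For $\mu_{i-1}\leq r\leq\mu_i$, Lemma \ref{layer}-ii), iii) give $h\geq c\mu_i^{-\alpha-2}$. By \eqref{return}, $\beta_{i-1}\geq c\beta_i^C$, and by \eqref{scales}, $\beta_i\geq c\mu_i^C$. Since $\mu_i\leq\mu_m\to0$, we get
$$\mu_{i-1}=\mu_i\beta_{i-1}^{1/\alpha}\geq\mu_i^{C_1}$$
for a constant $C_1>1$ depending only on $N$ and $\kappa$. Thus $h\geq cr^{-2/C_1}$ on $[\mu_1,\mu_m]$, and iii) holds with $\sigma=2-1/C_1$.

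Finally, if $\min_i|\log(r/\mu_i)|$ is bounded, then (B) follows from Lemma \ref{layer}-v). If it tends to infinity, then (N) follows from Lemma \ref{layer}-iii), iv) and \eqref{nu}.
\end{proof}

This value of $\sigma$ is fixed for the rest of the paper.

\section{The Green function}

Let $\Phi_\xi(x)=|x-\xi|^{2-n}$, which solves $\Mm(D^2\Phi_\xi)=0$ away from $\xi$. For the general theory of such singularities see \cite{L,ASS}. We need an expansion to first order. For $t\in[0,1]$ consider
\begin{equation}\label{Gt}
\Mm(D^2G)=0\ \text{ in }\Omega\setminus\{\xi\},\qquad G=(1-t)\Phi_\xi\ \text{ on }\partial\Omega,\qquad G-\Phi_\xi\ \text{ bounded}.
\end{equation}

\begin{proposition}\label{green}
Problem \eqref{Gt} has a unique solution $G_\xi^t$, and
$$G^t_\xi=\Phi_\xi-H^t(\xi)+\vv^t(\xi)\cdot(x-\xi)+\Gamma^t_\xi,\qquad|\Gamma^t_\xi(x)|\leq M_0|x-\xi|^\sigma\ \text{ in }\Omega.$$
The constant $M_0$ is uniform for $t\in[0,1]$ and $\xi$ in a compact subset of $\Omega$. The maps $H^t(\xi)$ and $\vv^t(\xi)$ are continuous in $(t,\xi)$, and $H^1>0$.
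\end{proposition}
\begin{proof}
Take $\xi=0$, and rescale so that $\operatorname{dist}(0,\partial\Omega)=1$. Solve the equation in $\Omega\setminus\overline B_\delta$ with $G=\Phi_0$ on $\partial B_\delta$. By comparison $\Phi_0-1\leq G\leq\Phi_0$, and letting $\delta\to0$ gives a solution. If $G_1,G_2$ are solutions, comparison gives $G_2\leq(1+\epsilon)G_1$ for all $\epsilon>0$, so the solution is unique. In the same way, $G^1_0\leq\Phi_0-(\operatorname{diam}\Omega)^{2-n}$.

Put $\psi=G-\Phi_0$. For each affine function $\ell$, comparison with $(1\pm\epsilon)\Phi_0+\ell+\text{const}$ shows that $\sup_{B_r}|\psi-\ell|=\max_{\partial B_r}|\psi-\ell|$. Let $E(r)$ be the minimum of this quantity over $\ell$. We claim that there are $\vartheta,r_*\in(0,1)$, depending only on $N,\kappa,\sigma$, such that
\begin{equation}\label{camp}
E(\vartheta r)\leq\vartheta^\sigma E(r)\qquad\text{for }r\leq r_*.
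\end{equation}

Suppose that \eqref{camp} fails for solutions $G_j$ and radii $r_j\to0$, and let $\ell_j$ be optimal for $E(r_j)$. The functions $r_j^{n-2}(G_j-\ell_j)(r_jy)$ solve the equation and converge uniformly to $\Phi_0$. So they converge in $C^2_{loc}(B_1\setminus\{0\})$. Since $D^2\Phi_0$ is nonsingular, the functions $(\psi_j-\ell_j)(r_jy)/E(r_j)$ solve linear equations whose coefficients converge locally uniformly. A subsequence converges locally uniformly to a solution of
$$\tilde\psi_{rr}+\kappa\Big(\frac{N-1}r\tilde\psi_r+\frac1{r^2}\Delta_{S^{N-1}}\tilde\psi\Big)=0\ \text{ in }B_1\setminus\{0\},\qquad|\tilde\psi|\leq1.$$
Its component of degree $k$ is $r^{\gamma_k^+}$ times a spherical harmonic. By \eqref{roots}, $\tilde\psi$ differs from an affine function by at most $C_0r^2$ in $B_{1/2}$, where $C_0=C_0(N,\kappa)$. This is a contradiction if $\vartheta\leq\frac12$ is chosen with $C_0\vartheta^2<\vartheta^\sigma$.

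Iterating \eqref{camp} and summing the differences of the optimal affine functions, we obtain the expansion with uniform constants. By uniqueness and compactness, $G^t_\xi$ is continuous in $(t,\xi)$ away from the pole. The uniform remainder then gives the continuity of $H^t$ and $\vv^t$.
\end{proof}

For $t=1$ we recover $G_\xi$, $H$ and $\vv$ of \eqref{robin}.

\begin{proposition}\label{euler}
For small $\delta>0$, let $\OO=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\delta\}$. Then $\vv$ points strictly inward on $\partial\OO$, and $\deg(-\vv,\OO,0)=\chi(\Omega)$.
\end{proposition}
\begin{proof}
Let $d_j=\operatorname{dist}(\xi_j,\partial\Omega)\to0$. Rotate the coordinates so that $e_N$ is the inner normal at the boundary point nearest to $\xi_j$. Up to a subsequence, $d_j^{n-2}G_{\xi_j}(\xi_j+d_jy)$ converges to a solution $G$ in $\{y_N>-1\}\setminus\{0\}$. This limit vanishes on $\{y_N=-1\}$ and satisfies $0<G\leq\Phi_0$ inside. By the uniform expansion, $d_j^{n-1}\vv(\xi_j)\to\vv_\infty$, the coefficient of the linear term of $G$.

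Consider $w(y)=G(y',y_N)-G(y',-y_N)$ in the slab $0<y_N<1$. It satisfies $\Mm(D^2w)\leq0$, and $w=2(\vv_\infty\cdot e_N)y_N+O(|y|^\sigma)$ at the origin. It vanishes on $\{y_N=0\}$, is positive on $\{y_N=1\}$, and tends to zero at infinity. Hence $w>0$, and Hopf's lemma gives $\vv_\infty\cdot e_N>0$. This proves the first assertion. The second is the Poincar\'e--Hopf theorem.
\end{proof}

\section{Uniform estimates for nonradial perturbations}

Fix an open set $\OO\Subset\Omega$. We add to each admissible sequence a convergent sequence of centers $\xi=\xi_j\in\overline\OO$, and we regard $U$ and $h$ as functions of $r=|x-\xi|$. Note that $U\in C^{2,1}(\overline\Omega)$. For $\phi\in C^2(\overline\Omega)$, let $T_\xi\phi$ be its first order Taylor polynomial at $\xi$, and put
$$[\phi]=\sup_{x\neq\xi}\frac{|\phi(x)-T_\xi\phi(x)|}{|x-\xi|^\sigma}.$$
Since $\sigma<2$, the supremum is attained, and it is continuous on $C^2(\overline\Omega)$.

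We say that a sequence $u\in C^2(\overline\Omega)$ is \emph{close to $U$} if $\|u-U\|_\infty\to0$ and $|D^2u-D^2U|=o(h)$ along every sequence of points with $r\to0$.

\begin{lemma}\label{close}
Along an admissible sequence, let $F(D^2u)+f(u)=0$ and $|u-U|\leq M\eta r^\sigma$ in $\Omega$, with $M$ fixed. Then $u$ is close to $U$. Moreover, along every sequence of points with $\mu_1\leq r\to0$,
\begin{equation}\label{C1}
|u-U|+r|\nabla(u-U)|=o\big(|U|+r|U'|\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu_1\leq r\to0$. For $\frac12<|y|<2$ set
$$\tilde u(y)=\frac{u(\xi+ry)-U(r)}{r^2h(r)},$$
and define $\tilde U$ in the same way. By Proposition \ref{tower}-ii), $\tilde U$ is bounded. By Proposition \ref{tower}-iii), $\tilde u-\tilde U\to0$ uniformly. Both functions solve $F(D^2w)+\tilde f(w)=0$, where $\tilde f(w)=f(U(r)+r^2h(r)w)/h(r)$. Here $|\tilde f(0)|\leq1$, and
$$\tilde f'(w)=p\,\big|r^\alpha U(r)+r^{\alpha+2}h(r)w\big|^{p-1}$$
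is locally bounded, uniformly along the sequence. So $\tilde u$ and $\tilde U$ are bounded in $C^{2,\gamma}_{loc}$, and $\tilde u-\tilde U\to0$ in $C^2_{loc}$. This gives the Hessian estimate. It also gives \eqref{C1}, because $r^2h\leq C(|U|+r|U'|)$.

For $r\leq\mu_1$ we use instead the functions $\mu_1^\alpha u(\xi+\mu_1y)$ and $\mu_1^\alpha U(\mu_1|y|)$. Both converge to $V$ in $C^2_{loc}(\R^N)$, and $h\geq c\mu_1^{-\alpha-2}$ on $[0,\mu_1]$.
\end{proof}

The next proposition is the estimate that is uniform in the number of nodal regions.

\begin{proposition}\label{linear}
Along an admissible sequence, let $u^1,u^2,w^1,w^2$ be close to $U$. Assume that
$$F(D^2w^i)+f(u^i)=0\ \text{ in }\Omega\ \ (i=1,2),\qquad\phi:=u^1-u^2=w^1-w^2,\qquad T_\xi\phi=0.$$
\begin{itemize}
\item[i)] Along every sequence of points with $r\to0$ we have $|\phi|=o([\phi]r^\sigma)$.
\item[ii)] If $\phi$ coincides with an affine function on $\partial\Omega$, then $\phi\equiv0$ for large $j$.
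\end{itemize}
\end{proposition}
\begin{proof}
The convex function $F(X)=\operatorname{tr}\theta(X)$ has the subgradient $\theta'(X)$, which is continuous at nonsingular matrices. Hence $\phi$ solves
\begin{equation}\label{lin}
\operatorname{tr}(AD^2\phi)+q\phi=0,
\end{equation}
where
$$A=\int_0^1\theta'\big(\tau D^2w^1+(1-\tau)D^2w^2\big)d\tau,\qquad q=\int_0^1f'\big(\tau u^1+(1-\tau)u^2\big)d\tau.$$
The eigenvalues of $A$ lie in $[1,\kappa]$. We normalize $\phi$ in \eqref{lin} so that $[\phi]=1$.

Suppose that i) fails along a sequence of points with $r\to0$. We apply Proposition \ref{tower}-iv). Let $\varrho=\mu_i$ in case (B) and $\varrho=r$ in case (N), and put $\tilde\phi(y)=\varrho^{-\sigma}\phi(\xi+\varrho y)$. Then $|\tilde\phi|\leq|y|^\sigma$, and $\varrho^2q(\xi+\varrho y)$ is locally bounded for $y\neq0$. By the Krylov--Safonov estimate, a subsequence converges locally uniformly in $\R^N\setminus\{0\}$ to a function $\phi_\infty\not\equiv0$.

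\smallskip\noindent\textbf{Step 1}: the limit coefficients. We claim that, up to a subsequence,
$$A(\xi+\varrho y)\to a\,\hat y\otimes\hat y+b\,(\mathrm{Id}-\hat y\otimes\hat y)\ \text{ a.e.},\qquad\varrho^2q(\xi+\varrho y)\to q_\infty\ \text{ locally uniformly},$$
where $\hat y=y/|y|$ and $a,b,q_\infty$ are radial.

In case (B), $D^2V$ is nonsingular outside three spheres. So the claim follows from closeness, with $a,b$ as in Section 2 and $q_\infty=f'(V)$.

In case (N), $q_\infty=0$. By Proposition \ref{tower}-ii), $h(\varrho s)\simeq h(\varrho)$ locally uniformly for $s>0$. The functions $s\mapsto U'(\varrho s)/(\varrho h(\varrho))$ are therefore locally bounded in $C^1$, and their derivatives are locally bounded above by a negative constant. A subsequence converges to a strictly decreasing function, which has at most one zero. Outside the corresponding sphere, $D^2U(\xi+\varrho y)/h(\varrho)$ is locally uniformly nonsingular. The claim follows by closeness, with $a=1$ and with $b\in\{1,\kappa\}$ having at most one jump.

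\smallskip\noindent\textbf{Step 2}: the limit equation. We show that each coefficient $\phi_k$ of $\phi_\infty$ along a spherical harmonic of degree $k$ is a $C^{1,1}_{loc}$ solution of
\begin{equation}\label{mode}
a\phi_k''+b\,\frac{N-1}s\phi_k'-b\,\frac{k(k+N-2)}{s^2}\phi_k+q_\infty\phi_k=0,\qquad s>0.
\end{equation}
Take a thin annulus around any sphere. On it, the ABP estimate holds for the rescaled equations \eqref{lin}, and the two-point problem for \eqref{mode} is uniquely solvable for every $k$.

Given $\epsilon>0$, approximate $\phi_\infty$ within $\epsilon$ on the two boundary spheres by finite sums of spherical harmonics. Solving \eqref{mode}, we extend these sums to a $W^{2,\infty}$ solution $\psi$ of the limit equation. By Step 1, the rescaled operators applied to $\tilde\phi-\psi$ tend to zero in $L^N$. The ABP estimate gives $|\phi_\infty-\psi|\leq C\epsilon$ in the annulus, with $C$ independent of $\epsilon$. So $\phi_k$ is locally a uniform limit of solutions of \eqref{mode}, and hence is a solution.

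\smallskip\noindent\textbf{Step 3}: proof of i). We have $|\phi_k(s)|\leq Cs^\sigma$ on $(0,\infty)$.

Let $k\in\{0,1\}$. Near $0$, every nontrivial solution of \eqref{mode} behaves like $s^k$ or like a negative power. Since $\sigma>1$, $\phi_k=0$.

Let $k\geq2$. In case (B), $\gamma_k^+\geq2>\sigma$, so $\phi_k$ decays at infinity and is bounded. Since $\kappa\notin\mathcal R_N$, $\phi_k=0$. In case (N), $1+s^2$ is a supersolution of \eqref{mode}, because $2+2b(N-1)-2Nb\leq0$. Since $\sigma<2$, the maximum principle gives $|\phi_k|\leq\epsilon(1+s^2)$ for every $\epsilon>0$. Thus $\phi_\infty\equiv0$, a contradiction.

\smallskip\noindent\textbf{Step 4}: proof of ii). Suppose that $\phi\not\equiv0$ along a subsequence, normalized by $[\phi]=1$. The affine boundary values are bounded, and $q\to0$ locally uniformly away from the limit center $\xi_\infty$. Up to a subsequence, $\phi\to\phi_\infty$ locally uniformly in $\overline\Omega\setminus\{\xi_\infty\}$. In the viscosity sense,
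$$\Mm(D^2\phi_\infty)\leq0\leq\Mp(D^2\phi_\infty)\ \text{ in }\Omega\setminus\{\xi_\infty\},$$
and $\phi_\infty=\ell$ on $\partial\Omega$ for an affine $\ell$. By i), $[\phi]$ is attained at points staying away from $\xi$, so $\phi_\infty\not\equiv0$.

On the other hand, $|x-\xi_\infty|^{2-n_+}$ is annihilated by $\Mp$ and is unbounded at $\xi_\infty$. By comparison, $|\phi_\infty-\ell|\leq\epsilon|x-\xi_\infty|^{2-n_+}$ for every $\epsilon>0$. Hence $\phi_\infty=\ell$. Since $|\phi_\infty|\leq|x-\xi_\infty|^\sigma$ with $\sigma>1$, we get $\ell=0$, a contradiction.
\end{proof}

\section{Existence of sign-changing solutions in general domains}

Let $\OO$ be a stable set. Choose $J=[R_1,R_2]$ such that $R_2^{2-n}<H<R_1^{2-n}$ on $\overline\OO$. Put $M=M_0+1$, where $M_0$ is the constant of Proposition \ref{green} for $\overline\OO$.

For an admissible pair $(p,m)$ and $(R,\xi,t)\in J\times\overline\OO\times[0,1]$, we look for $\phi\in C^2(\overline\Omega)$ and an affine function $\ell$ such that $u=U+\eta\phi$ solves
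\begin{equation}\label{aux}
\begin{cases}
F(D^2u)+f(u)=0&\text{in }\Omega,\\
u=(1-t)U+\eta\ell&\text{on }\partial\Omega,\\
T_\xi\phi=0,\quad[\phi]\leq M.
\end{cases}
\end{equation}
For $t=0$ a solution is $(\phi,\ell)=(0,0)$. For $t=1$ and $\ell=0$, $u$ solves \eqref{P}.

\begin{lemma}\label{limit}
Consider solutions of \eqref{aux} along an admissible sequence, and denote by $(R,\xi,t)$ the limit of the parameters. Then $[\phi]<M$ for large $j$, and
$$\ell\to tR^{2-n}-H^t(\xi)+\vv^t(\xi)\cdot(x-\xi),\qquad\frac u\eta-\ell\to(1-t)R^{2-n}-G^t_\xi,$$
the second limit being in $C^2_{loc}(\overline\Omega\setminus\{\xi\})$.
\end{lemma}
\begin{proof}
By Proposition \ref{tower}-i), $u/\eta$ is locally bounded in $\overline\Omega\setminus\{\xi\}$, and the boundary condition bounds $\ell$. Moreover $F(D^2(u/\eta))=-\eta^{p-1}f(u/\eta)\to0$. Up to a subsequence, $\ell\to\ell_\infty$ and $u/\eta\to w$ in $C^2_{loc}(\overline\Omega\setminus\{\xi\})$, where
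$$w=R^{2-n}-\Phi_\xi+\phi_\infty,\qquad|\phi_\infty|\leq M|x-\xi|^\sigma.$$
The function $\ell_\infty+(1-t)R^{2-n}-w$ solves \eqref{Gt}, so it equals $G^t_\xi$. Comparing the expansions at $\xi$ gives the stated value of $\ell_\infty$, and $\phi_\infty=-\Gamma^t_\xi$.

Suppose that $[\phi]=M$ along a subsequence. By Lemma \ref{close}, Proposition \ref{linear}-i) applies with $u^1=w^1=u$ and $u^2=w^2=U$. So $[\phi]$ is attained at points staying away from $\xi$. In the limit we get $M\leq M_0$, which is false.
\end{proof}

\begin{proposition}\label{solv}
There exists $\delta_0>0$ such that, for every $\delta_0$-admissible pair and every $(R,\xi,t)$, problem \eqref{aux} has exactly one solution. It depends continuously on $(R,\xi,t)$.
\end{proposition}
\begin{proof}
For a pair $(\phi,\ell)$ with $\phi\in C^2(\overline\Omega)$ and $\ell$ affine, let $w$ solve
$$F(D^2w)=-f(U+\eta\phi)\ \text{ in }\Omega,\qquad w=(1-t)U+\eta\ell\ \text{ on }\partial\Omega.$$
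Define
$$\Psi_t(\phi,\ell)=\Big(\phi-\frac{w-U}\eta,\ T_\xi\phi\Big).$$
By the global $C^{2,\gamma}$ estimate, $\Psi_t$ is a homotopy of compact perturbations of the identity. Its zeros with $[\phi]\leq M$ are the solutions of \eqref{aux}.

We claim that, if $\delta_0$ is small, then for all the data:
\begin{itemize}
\item[(a)] every solution of \eqref{aux} has $[\phi]<M$;
\item[(b)] problem \eqref{aux} has at most one solution;
\item[(c)] $\Psi_0$ is injective on some ball centered at $(0,0)$.
\end{itemize}
If one of these statements were false for every $\delta_0$, it would fail along an admissible sequence. For (a) this contradicts Lemma \ref{limit}. For (b) it contradicts Lemma \ref{close} and Proposition \ref{linear}-ii), applied to two solutions.

If (c) fails, then for each $j$ there are distinct pairs $(\phi^i,\ell^i)$, $i=1,2$, arbitrarily small and with the same image under $\Psi_0$. Let $u^i=U+\eta\phi^i$ and let $w^i$ be the corresponding functions $w$. We choose the pairs so small that $u^i$ and $w^i$ are within $\frac1j\min\{1,\min_{\overline\Omega}h\}$ of $U$ in $C^2(\overline\Omega)$. These four sequences are then close to $U$. Equality of the images means that $u^1-u^2=w^1-w^2$ and $T_\xi(u^1-u^2)=0$. Also $u^1-u^2=\eta(\ell^1-\ell^2)$ on $\partial\Omega$. By Proposition \ref{linear}-ii), $u^1=u^2$, and hence $\ell^1=\ell^2$. This contradiction proves the claim.

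Now fix $(p,m)$. By elliptic estimates, all solutions of \eqref{aux} satisfy $\|\phi\|_{C^2}+\|\ell\|<M'$ for some $M'=M'(p,m)$. By (a), the Leray--Schauder degree of $\Psi_t$ on the open set
$$\big\{[\phi]<M,\ \|\phi\|_{C^2}+\|\ell\|<M'\big\}$$
is defined and does not depend on $t$. By (b), $(0,0)$ is the only zero of $\Psi_0$ in this set. By (c), on a small ball the homotopy
$$\Psi_0\Big(\frac{(\phi,\ell)}{1+\tau}\Big)-\Psi_0\Big(\frac{-\tau(\phi,\ell)}{1+\tau}\Big),\qquad\tau\in[0,1],$$
has no zeros on the boundary, and it joins $\Psi_0$ to an odd map. By Borsuk's theorem \cite{D} the degree is odd. So \eqref{aux} is solvable for every $t$. Continuity follows from uniqueness and compactness.
\end{proof}

\begin{proposition}\label{final}
If $\delta_0$ is small, then for every $\delta_0$-admissible pair $(p,m)$ there exists $(R,\xi)\in J\times\OO$ such that the solution of \eqref{aux} with $t=1$ has $\ell=0$. The corresponding solution $u$ of \eqref{P} has exactly $2m$ nodal regions.
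\end{proposition}
\begin{proof}
Take $t=1$. The map $\Theta(R,\xi)=(\ell(\xi),\nabla\ell)$ is continuous on $J\times\overline\OO$. By Lemma \ref{limit}, for small $\delta_0$ it is uniformly close to
$$\Theta_0(R,\xi)=\big(R^{2-n}-H(\xi),\ \vv(\xi)\big).$$
This map does not vanish on the boundary of $J\times\overline\OO$. Deforming $H$ to a constant, we see that its degree is $-\deg(\vv,\OO,0)\neq0$. Hence $\Theta$ has an interior zero.

It remains to count the nodal regions. By \eqref{C1} and a contradiction argument, there is a small $\bar r<R_1$ such that, for small $\delta_0$,
\begin{equation}\label{quarter}
|u-U|+r|\nabla(u-U)|\leq\tfrac14\big(|U|+r|U'|\big)\qquad\text{for }\mu_1\leq r\leq\bar r.
\end{equation}
We may assume $\bar r<\operatorname{dist}(\OO,\partial\Omega)$, and we reduce $\delta_0$ further when needed.

Since $|V'|\leq r/N$ on $[0,r_2]$, we have $V>0$ on $[0,1]$. So $u$ and $U$ are positive for $r\leq\mu_1$. By Lemma \ref{limit} and Proposition \ref{tower}-i), both are negative for $r=\bar r$, and $u$ is uniformly small in $\Omega\setminus B_{\bar r}(\xi)$. There $u$ solves a uniformly elliptic linear equation with the small potential $|u|^{p-1}$. The ABP estimate and the strong maximum principle give $u<0$ in $\Omega\setminus B_{\bar r}(\xi)$.

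The function $U$ has exactly $2m-1$ zeros in $(\mu_1,\bar r)$. By \eqref{quarter}, $u$ has the sign of $U$ where $|U|\geq r|U'|$. Where $|U|\leq r|U'|$, the derivative $\partial_ru$ has the sign of $U'$, which is nonzero. On each component of the latter set, $u$ and $U$ are strictly monotone along rays and have the same signs at the endpoints. So on every ray from $\xi$, $u$ has exactly $2m-1$ zeros in $B_{\bar r}(\xi)$, all simple. By the implicit function theorem, the nodal set in $\Omega$ consists of $2m-1$ nested radial graphs over the sphere. They divide $\Omega$ into $2m$ nodal regions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The set $\mathcal R_N$ has the stated property by Proposition \ref{discrete}. Existence follows from Lemma \ref{adm} and Proposition \ref{final}. For fixed $m$, every sequence $p\nearrow p_0$ has an admissible subsequence. Lemma \ref{limit}, with $t=1$ and $\ell=0$, gives ii) and $\vv(\xi_0)=0$. In particular $\xi_0\notin\partial\OO$. Assertion iii) follows from \eqref{scales}, Lemma \ref{layer}-v), the bound $|u-U|\leq M\eta r^\sigma$ and interior estimates.
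\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{adm} there is $\e_0>0$ such that $(p,m)$ is $\delta_0$-admissible for all $p\in(p_0-\e_0,p_0)$ and all $m$. Fix such a $p$. Proposition \ref{final} gives a solution $u_m$ with exactly $2m$ nodal regions for every $m$, centered at a point $\xi_m\in\OO$.

By Proposition \ref{tower}-i), ii) and $|u_m-U|\leq M\eta r^\sigma$, we have $|u_m|\leq C|x-\xi_m|^{-\alpha}$ with $C$ independent of $m$. By \eqref{scales},
$$u_m(\xi_m)=\mu_1^{-\alpha}\geq c\,\delta_0^{1-m}\to\infty.$$
This proves i). By elliptic estimates, a subsequence converges in $C^2_{loc}(\overline\Omega\setminus\{\xi_\infty\})$ to a solution $u_\infty$.

Since $c\e\leq\beta_i\leq\delta_0$ and $\e$ is fixed, \eqref{scales} shows that we may assume $\mu_{m-i}\to\bar\mu_i>0$ for each $i\geq0$, with $\bar\mu_{i+1}\leq\delta_0^{1/\alpha}\bar\mu_i$. For small $\delta_0$, Lemma \ref{layer}-v) and $|u_m-U|\leq M\eta r^\sigma$ give, in the limit,
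$$u_\infty\geq c\bar\mu_i^{-\alpha}\ \text{ on }\partial B_{\bar\mu_i}(\xi_\infty),\qquad u_\infty\leq-c\bar\mu_i^{-\alpha}\ \text{ on }\partial B_{r_3\bar\mu_i}(\xi_\infty).$$
These spheres shrink to $\xi_\infty$, and the signs on them alternate. So $u_\infty$ is unbounded and has infinitely many nodal regions, which proves ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{nearone}, $\kappa\notin\mathcal R_N$ and \eqref{stab} holds for $1<\kappa<\kappa_N$. By Proposition \ref{euler}, $\Omega$ contains a stable set. The conclusion follows from Theorem \ref{T3}.
\end{proof}

\begin{remark}
Some domains with $\chi(\Omega)=0$ are covered by the same proof. Suppose that $\Omega$ is invariant under a subgroup of $O(N)$ whose fixed subspace $E$ satisfies $\chi(\Omega\cap E)\neq0$. Let $\OO$ be as in Proposition \ref{euler}. For $\xi\in E$, uniqueness implies that $\nabla\ell$ and $\vv(\xi)$ lie in $E$, and so does the normal to $\partial\OO$ at points of $E$. The degree in Proposition \ref{final} can then be computed on $J\times(\OO\cap E)$, where it equals $\pm\chi(\Omega\cap E)$. This applies to annuli in every dimension $N\geq3$ and to solid tori of revolution in $\R^3$.
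\end{remark}

\end{document}
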